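\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xn}{\mathbb{X}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Spectral Universality for Matrices\\
with Non-Linear Correlated Entries}
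\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banna, Dabo and Merlev\`ede showed that a symmetric matrix whose entries are
bounded causal functions of an iid field has nearly the same spectrum, in
Hausdorff distance, as a Gaussian matrix with the same covariance. We give a
short, self-contained proof. A single Gaussian interpolation is applied to the
trace of a resolvent power and to the reciprocal of that trace, which yields
the two spectral inclusions. The argument needs no truncation, blocking or
cumulant expansion, and no separate concentration inequality for the dependent
matrix. It also removes the factors $\log n$ from the rate, allows polynomial
decay of dependence, and covers dependence in both directions.
\end{abstract}

{\small\textit{2020 Mathematics Subject Classification:} 60B20, 60G60, 60E15.}

\section{Introduction and main results}

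Convergence of the empirical spectral distribution of a random matrix does not
rule out isolated eigenvalues far from the limiting support. Since the work of
Haagerup and Thorbj\o rnsen \cite{HT}, much effort has therefore gone into
locating the spectrum as a set. For Gaussian matrices with a general
covariance, Bandeira, Boedihardjo and van Handel \cite{BBvH} do this by
comparison with a free model. A universality theorem transfers such
information to matrices that are not Gaussian.

For sums of independent matrices, universality of the spectrum is due to
Brailovskaya and van Handel \cite{BvH}. They compare resolvent moments by
means of cumulant expansions and trace inequalities, and then use a
concentration inequality for the norm of the resolvent. Tropp \cite{Tropp}
found a more elementary proof of the moment comparison; for the passage to the
Hausdorff distance he refers to the concentration argument of \cite{BvH}.
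Under dependence, Van Werde and Sanders \cite{VWS} compare tracial moments of
Markovian sums, and Erd\H os, Kr\"uger and Schr\"oder \cite{EKS} prove local
laws for matrices with decaying correlations.

Banna, Dabo and Merlev\`ede \cite{BDM} recently obtained a Hausdorff-distance
comparison for entries that are non-linear functions of an iid field. They
truncate the memory of the field, freeze every third block of innovations, and
pass through two intermediate matrices by three interpolations. A second
blocking scheme gives concentration of the resolvent. Both parts build on the
estimates of \cite{BvH}. The aim of this paper is to prove their theorem
directly. The only Gaussian tools needed are integration by parts and
concentration of Lipschitz functions, and no result of \cite{BDM},
\cite{BvH} or \cite{Tropp} is used.

\paragraph{The model:}
Let $\I=\{(k,\ell):1\le\ell\le k\le n\}$. For $a=(k,\ell)\in\I$, let $E_a$ be
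the $n\times n$ matrix with entry $1$ at $(k,\ell)$ and $(\ell,k)$ and $0$
elsewhere, and put
\[
\M(y)=\frac1{\sqrt n}\sum_{a\in\I}y_aE_a,\qquad y\in\R^\I .
\]
Let $\xi=(\xi_u)_{u\in\U}$ be a countable family of independent random
variables, and let $X=(X_a)_{a\in\I}$ be a vector of bounded, centered,
real-valued functions of $\xi$. Let $g$ be a centered Gaussian vector with the
same covariance matrix $\Gamma$ as $X$. The matrices to be compared are
\[
\Xn=\M(X)\qquad\text{and}\qquad\Gn=\M(g).
\]
Their joint law is arbitrary. We take $n\ge2$ throughout; the scalar case is
treated in Remark~\ref{rem:scalar}.

Let $\xi'$ be an independent copy of $\xi$. If $U$ is a function of $\xi$ and
$A\subseteq\U$, we write $U^A$ for the variable obtained on replacing $\xi_u$
by $\xi'_u$ for all $u\in A$. The main model of \cite{BDM} is the case where
$\U=\Z^2$, the $\xi_u$ are iid, and
\begin{equation}\label{eq:1D}
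X_{k,\ell}=f(\xi_{k-i,\ell}:i\ge0),\qquad k,\ell\in\Z .
\end{equation}
Its coupling coefficients are
$\delta(r)=\|X_{0,0}-X_{0,0}^{A_r}\|_\infty$, where
$A_r=\{(-i,0):i\ge r\}$. We denote by $d_H$ the Hausdorff distance and by
$\spec(H)$ the spectrum of a matrix $H$.

\begin{theorem}[{\cite[Theorem 1.1]{BDM}}]\label{thm:BDM}
In the model \eqref{eq:1D}, suppose that $\delta(r)\le Ke^{-\alpha r}$ for all
$r\ge0$, where $K,\alpha>0$. There is a constant $C=C(K,\alpha)$ such that,
for all $t\ge0$ and $\kappa>0$,
\[
\Prob\big(d_H(\spec(\Xn),\spec(\Gn))>C\varepsilon(t)\big)\le ne^{-t}.
\]
Here $\sigma_*^2=\sum_{r\ge0}|\Cov(X_{0,0},X_{r,0})|$ and
\[
\varepsilon(t)=\frac{\sigma_*}{\sqrt n}\sqrt t+n^{-\kappa/2}\sqrt t
+t^{2/3}\frac{(\log n)^{1/2}}{n^{1/6}}
+t\Big(\frac{\log n}{n}\Big)^{1/6}
+t^{5/3}\Big(\frac{\log n}{n}\Big)^{1/2}.
\]
\end{theorem}

Our proof uses neither stationarity nor causality. It only involves the effect
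of resampling one innovation, as in Wu's physical dependence measure
\cite{Wu}. Set $\Delta_uU=U-U^{\{u\}}$ and
\[
\rho_{a,u}=\|\Delta_uX_a\|_\infty^{1/2},\qquad
L=\max\Big\{\max_{a\in\I}\sum_{u\in\U}\rho_{a,u},\
\sup_{u\in\U}\sum_{a\in\I}\rho_{a,u}\Big\}.
\]

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, if $L<\infty$, then for all
$t\ge0$,
\[
\Prob\Big(d_H(\spec(\Xn),\spec(\Gn))>CL^2\,\frac{t^{2/3}}{n^{1/6}}\Big)
\le ne^{-t}.
\]
\end{theorem}

The term $t^{2/3}n^{-1/6}$ already appears in \cite[Theorem 2.6]{BvH} for
Wigner matrices with bounded independent entries. Let us check at once that
Theorem~\ref{thm:main} contains Theorem~\ref{thm:BDM}.

\begin{proof}[Proof of Theorem~\ref{thm:BDM}]
Let $\E_AU=\E(U^A\mid\xi)$, so that $\E_A$ integrates out the innovations
indexed by $A$. If $u\in A$, then $\Delta_u\E_AU=0$, and hence
\begin{equation}\label{eq:block}
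\|\Delta_uU\|_\infty\le2\|U-\E_AU\|_\infty\le2\|U-U^A\|_\infty .
\end{equation}
In the model \eqref{eq:1D} this gives
$\rho_{(k,\ell),(k-r,\ell)}\le\sqrt{2\delta(r)}$ for $r\ge0$, and all other
$\rho_{a,u}$ vanish. Therefore
\[
L\le\sum_{r\ge0}\sqrt{2\delta(r)}\le\frac{\sqrt{2K}}{1-e^{-\alpha/2}} .
\]
Since $\varepsilon(t)\ge(\log2)^{1/2}\,t^{2/3}n^{-1/6}$, the claim follows
from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The same deduction works whenever $\sum_r\sqrt{\delta(r)}<\infty$.
Theorem~\ref{thm:main} also applies to the Hermitian dilation of a real
rectangular matrix, since entries are allowed to vanish.
\end{remark}

\noindent\textbf{Example.}
Let $(\xi_u)_{u\in\Z^2}$ be iid and bounded, let $h$ be $1$-Lipschitz, and let
$X_{k,\ell}$ be $h\big(\sum_{i\in\Z}\beta_i\xi_{k-i,\ell}\big)$ minus its
mean. Then $L^2\le2\|\xi_{0,0}\|_\infty\big(\sum_i|\beta_i|^{1/2}\big)^2$. Thus
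Theorem~\ref{thm:main} covers two-sided filters with
$\beta_i=O(|i|^{-\gamma})$ for some $\gamma>2$.

\paragraph{Notation:}
From now on $C$ is a universal constant that may change from line to line. The
letters $a,b,c$ range over $\I$, and $u,v$ over $\U$. We write
$\partial_a=\partial/\partial y_a$, $\partial_{ab}=\partial_a\partial_b$, and
so on. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_{\rm HS}$, and $\|\cdot\|_\infty$ is the $\mathbb L^\infty$ norm.

\section{Intermediate results and strategy of the proof}\label{sec:inter}

If $L=0$, then $X=g=0$. Otherwise we divide $X$ and $g$ by $L^2$. In proving
Theorem~\ref{thm:main} we may thus assume that $L=1$, so that
\begin{equation}\label{eq:rho}
\sum_u\rho_{a,u}\le1,\qquad\sum_a\rho_{a,u}\le1,\qquad
\|\Delta_uX_a\|_\infty=\rho_{a,u}^2\le\rho_{a,u}.
\end{equation}
This normalization is in force here and in Section~\ref{sec:proofs}.

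Fix an integer $p\ge1$ and $z\in\mathbb C$ with $\eta=\operatorname{Im}z>0$.
Define
\[
R(y)=\eta\,(zI_n-\M(y))^{-1},\qquad T(y)=\Tr\big[(R(y)R(y)^*)^p\big],\qquad
\Lambda=\frac{p}{\eta\sqrt n}.
\]
For a real symmetric matrix $H$, let $d_z(H)=\dist(z,\spec(H))\ge\eta$. By the
spectral theorem,
\begin{equation}\label{eq:sandwich}
\Big(\frac{\eta}{d_z(\M(y))}\Big)^{2p}\le T(y)\le
n\Big(\frac{\eta}{d_z(\M(y))}\Big)^{2p}.
\end{equation}
So an upper bound on $T$ keeps the spectrum away from $z$, while an upper
bound on $1/T$ places an eigenvalue near $z$. Our main estimate treats the two
functions together.

\begin{proposition}\label{prop:comparison}
Let $\Lambda\le1$, and let $F=T$ or $F=1/T$. Then
\[
\big|\log\E F(X)-\log\E F(g)\big|\le Cn\Lambda^3 .
\]
\end{proposition}

The case $F=1/T$ takes the place of the concentration inequalities for the
non-Gaussian resolvent in \cite[Proposition 5.6]{BvH} and
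\cite[Appendix B]{BDM}.

Interpolating between $X$ and $g$ leaves a third-order error for each of the
roughly $n^2$ entries. A uniform bound $C\Lambda^3F$ on the third derivatives
would give $n^2\Lambda^3$ in place of $n\Lambda^3$. The missing factor $n$ is
gained by the following deterministic lemma.

\begin{lemma}\label{lem:hessian}
Let $\Lambda\le1$, and let $F=T$ or $F=1/T$. The partial derivatives of $F$ of
order at most three are bounded in absolute value by $CF$. Moreover, there are
smooth functions $W_a\ge0$ on $\R^\I$, with $\sum_aW_a=(n+1)F$, such that
\[
|\partial_{ab}F(y+h)-\partial_{ab}F(y)|\le
C\Lambda^3\Big(W_a(y)+W_b(y)+\sum_cr_cW_c(y)\Big)
\]
whenever $|h_c|\le r_c$ for all $c$ and $\sum_cr_c\le1$.
\end{lemma}

The dependence is handled by a covariance identity, which we apply twice.
Enumerate $\U$ as $1,2,\dots$ and define
\[
P_u=\E_{\{v:\,v>u\}}-\E_{\{v:\,v\ge u\}},\qquad D_u=\mathrm{Id}-\E_{\{u\}}.
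\]
Equivalently, $P_uU=\E(\Delta_uU\mid\xi_1,\dots,\xi_u)$ and
$D_uU=\E(\Delta_uU\mid\xi)$. In particular, $|P_uU|$ and $|D_uU|$ are at most
$\|\Delta_uU\|_\infty$.

\begin{lemma}\label{lem:cov}
For bounded functions $U,V$ of $\xi$,
\begin{equation}\label{eq:cov}
\Cov(U,V)=\sum_u\E[P_uU\,\Delta_uV].
\end{equation}
Consequently,
\begin{equation}\label{eq:covbound}
|\Cov(U,V)|\le\sum_u\|\Delta_uU\|_\infty\,\E|\Delta_uV| .
\end{equation}
\end{lemma}

The last lemma records crude norm bounds and the concentration of $\Gn$.

\begin{lemma}\label{lem:gauss}
We have $\|\Xn\|\le\sqrt n$ almost surely and $\E\|\Gn\|\le\sqrt n$. If $\Phi$
is a real function on symmetric matrices that is $1$-Lipschitz for the
operator norm, then
\[
\E e^{\beta(\Phi(\Gn)-\E\Phi(\Gn))}\le e^{\beta^2/n},\qquad\beta\in\R .
\]
\end{lemma}

Theorem~\ref{thm:main} follows by taking $p=\lceil t\rceil$, choosing $\eta$
so that $n\Lambda^3=p$, and applying Markov's inequality on a grid of values
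of $z$.

\begin{remark}
Several ingredients come from earlier work. Locating the spectrum through high
resolvent moments along a Gaussian interpolation is the method of
\cite{BBvH,BvH}, and \cite{Tropp} showed that third-order terms suffice for
independent sums. Lemma~\ref{lem:cov} is a known variant of Chatterjee's
identity \cite{Chatterjee08}. Dung \cite[Proposition 2.3 and Theorem
3.2]{Dung} combines it with interpolation, and the variables $\tau_{a,b}$
below appear there. Estimating their fluctuations by a second resampling is in
the spirit of second-order Poincar\'e inequalities \cite{Chatterjee09}.
Bounding third derivatives by summable weights that are stable under small
shifts is modelled on the treatment of the smooth maximum by Chernozhukov,
Chetverikov and Kato \cite{CCK}. What we add is the entrywise estimate of
Lemma~\ref{lem:hessian} and the use of $1/T$ for the reverse inclusion.
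\end{remark}

\section{Extension to fields with dependence in two directions}

Let $(\xi_u)_{u\in\Z^2}$ be iid, and consider bounded centered entries
\begin{equation}\label{eq:2D}
X_{k,\ell}=f(\xi_{k-i,\ell-j}:i,j\ge0).
\end{equation}
Now let $\delta(r)$ be the larger of the two values of
$\|X_{0,0}-X_{0,0}^A\|_\infty$ for $A=\{(-i,-j):i\ge r\}$ and
$A=\{(-i,-j):j\ge r\}$.

\begin{corollary}
In the model \eqref{eq:2D}, suppose that
$L_0=\sum_{r\ge0}(2r+1)\sqrt{2\delta(r)}$ is finite. Then the conclusion of
Theorem~\ref{thm:main} holds with $L_0$ in place of $L$.
\end{corollary}

\begin{proof}
By \eqref{eq:block}, $\rho_{(k,\ell),(k-i,\ell-j)}\le\sqrt{2\delta(r)}$ with
$r=\max(i,j)$. Each value of $r$ arises from $2r+1$ pairs $i,j\ge0$, so
$L\le L_0$.
\end{proof}

This contains \cite[Theorem 4.1]{BDM}, which assumes geometric decay, has a
rate of at least $t^{2/3}n^{-1/6}\log n$, and is given there with an outline
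of proof.

\section{Proofs of the results of Section \ref{sec:inter} and of
Theorem \ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:comparison}}

\paragraph{Step 1: Gaussian interpolation.}
The statement involves only the laws of $X$ and $g$, so we take $g$
independent of $(\xi,\xi')$. Put
\[
Y=\sqrt s\,X+\sqrt{1-s}\,g,\qquad\varphi(s)=\E F(Y),\qquad s\in[0,1].
\]
By \eqref{eq:sandwich} and Lemma~\ref{lem:hessian}, $F$ and its derivatives up
to order three grow at most polynomially. Hence $\varphi$ is positive and
continuous on $[0,1]$, and differentiable on $(0,1)$. Gaussian integration by
parts, $\E[g_a\psi(g)]=\sum_b\Gamma_{a,b}\E\,\partial_b\psi(g)$, gives
\begin{equation}\label{eq:derivative}
2\varphi'(s)=\sum_a\Big(\frac1{\sqrt s}\E[X_a\,\partial_aF(Y)]
-\sum_b\Gamma_{a,b}\,\E\,\partial_{ab}F(Y)\Big).
\end{equation}
Fix $s\in(0,1)$ and set
\[
\omega_a=\E W_a(Y),\qquad
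N_{a,b,u}=\omega_a+\omega_b+\sum_c\rho_{c,u}\,\omega_c .
\]
Resampling $\xi_u$ moves $Y$ to $Y-\sqrt s\,\Delta_uX$. By \eqref{eq:rho},
Lemma~\ref{lem:hessian} applies with $r_c=\rho_{c,u}$ and yields
\begin{equation}\label{eq:shift}
\E\big|\partial_{ab}F(Y-\theta\sqrt s\,\Delta_uX)-\partial_{ab}F(Y)\big|
\le C\Lambda^3N_{a,b,u},\qquad\theta\in[0,1].
\end{equation}

\paragraph{Step 2: First use of the covariance identity.}
Apply \eqref{eq:cov} to $X_a$ and $\partial_aF(Y)$, conditionally on $g$.
Since $X_a$ is centered, the fundamental theorem of calculus gives
\[
\frac1{\sqrt s}\E[X_a\,\partial_aF(Y)]
=\sum_{b,u}\int_0^1\E\big[P_uX_a\,\Delta_uX_b\;
\partial_{ab}F(Y-\theta\sqrt s\,\Delta_uX)\big]\,d\theta .
\]
We replace the argument of $\partial_{ab}F$ by $Y$, using \eqref{eq:shift} and
$|P_uX_a\,\Delta_uX_b|\le\rho_{a,u}\rho_{b,u}$. Integrating out $\xi'_u$ then
turns $\Delta_uX_b$ into $D_uX_b$. With
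\[
\tau_{a,b}=\sum_uP_uX_a\,D_uX_b,
\]
a series that converges in $\mathbb L^\infty$, we obtain
\begin{equation}\label{eq:first}
\Big|\frac1{\sqrt s}\E[X_a\,\partial_aF(Y)]
-\sum_b\E[\tau_{a,b}\,\partial_{ab}F(Y)]\Big|
\le C\Lambda^3\sum_{b,u}\rho_{a,u}\rho_{b,u}N_{a,b,u}.
\end{equation}

\paragraph{Step 3: Second use of the covariance identity.}
By \eqref{eq:cov}, $\E\tau_{a,b}=\Gamma_{a,b}$. In view of
\eqref{eq:derivative} and \eqref{eq:first}, it remains to bound
$\Cov(\tau_{a,b},\partial_{ab}F(Y))$.

For every $A\subseteq\U$ we have
$\|\Delta_v\E_AU\|_\infty\le\|\Delta_vU\|_\infty$. Indeed, the left side is
zero if $v\in A$, and $\Delta_v$ commutes with integration over
$(\xi_u)_{u\in A}$ otherwise. As $P_u$ is a difference of two operators
$\E_A$, this gives $\|\Delta_vP_uX_a\|_\infty\le2\rho_{a,v}^2$. The same
quantity is also at most $2\|P_uX_a\|_\infty\le2\rho_{a,u}^2$. Take the
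geometric mean of the two bounds, and argue likewise for $D_u$, to get
\[
\|\Delta_vP_uX_a\|_\infty\le2\rho_{a,u}\rho_{a,v},\qquad
\|\Delta_vD_uX_b\|_\infty\le2\rho_{b,u}\rho_{b,v}.
\]
Since $\Delta_v(UV)=(\Delta_vU)V+U^{\{v\}}\Delta_vV$, it follows that
\[
\|\Delta_v\tau_{a,b}\|_\infty\le
2\sum_u\rho_{a,u}\rho_{b,u}(\rho_{a,v}+\rho_{b,v}).
\]
The variable $\tau_{a,b}$ is independent of $g$. So \eqref{eq:covbound},
applied conditionally on $g$, and \eqref{eq:shift} with $\theta=1$ give
\begin{equation}\label{eq:second}
|\Cov(\tau_{a,b},\partial_{ab}F(Y))|\le
C\Lambda^3\sum_{u,v}\rho_{a,u}\rho_{b,u}(\rho_{a,v}+\rho_{b,v})N_{a,b,v}.
\end{equation}

\paragraph{Step 4: Conclusion.}
Combining \eqref{eq:derivative}, \eqref{eq:first} and \eqref{eq:second}, and
using the symmetry between $a$ and $b$, we find
\[
|\varphi'(s)|\le C\Lambda^3\Big(
\sum_{a,b,u}\rho_{a,u}\rho_{b,u}N_{a,b,u}
+\sum_{a,b,u,v}\rho_{a,u}\rho_{b,u}\rho_{a,v}N_{a,b,v}\Big).
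\]
Expand $N$ into its three terms, which carry $\omega_a$, $\omega_b$ and
$\omega_c$. In each term, fix the index of $\omega$ and sum out the other
indices one at a time. In the first sum use the respective orders $(b,u)$,
$(a,u)$ and $(a,b,u)$. In the second use $(v,b,u)$, $(v,a,u)$ and $(b,u,a,v)$.
Each summation then involves a single factor $\rho$, and contributes at most
$1$ by \eqref{eq:rho}. Hence
\[
|\varphi'(s)|\le C\Lambda^3\sum_a\omega_a=C\Lambda^3(n+1)\,\varphi(s).
\]
Integrating $\varphi'/\varphi$ over $(0,1)$ proves the proposition. \qed

\subsection{Proofs of the lemmas}

\paragraph{Proof of Lemma \ref{lem:hessian}.}
Let $w_i=((RR^*)^p)_{ii}$. Then $0<w_i\le1$ and $\sum_iw_i=T$. Define
\[
W_a=(w_k+w_\ell)\,\frac FT\qquad\text{for }a=(k,\ell),
\]
so that $\sum_aW_a=(n+1)F$. For $S\subseteq\{1,\dots,n\}$, write
$w_S=\max_{i\in S}w_i$.

\smallskip
\noindent\emph{(i) Products of resolvent entries.}
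A \emph{word} of length $q\ge1$ is a product $Q$ of $q$ factors, each equal to
$R$ or $R^*$. Let $(\psi_\nu)$ be a real orthonormal eigenbasis of $\M(y)$,
with eigenvalues $\lambda_\nu$, and let $s_\nu=\eta/|z-\lambda_\nu|\le1$. Then
$w_i=\sum_\nu s_\nu^{2p}\psi_\nu(i)^2$, and
\[
|Q_{ij}|\le\sum_\nu s_\nu^q\,\frac{\psi_\nu(i)^2+\psi_\nu(j)^2}{2}
\le\max(w_i,w_j)^{\min(1,\,q/(2p))}.
\]
The second inequality is Jensen's inequality if $q\le2p$, since
$\sum_\nu\psi_\nu(i)^2=1$. It follows from $s_\nu\le1$ if $q>2p$.

A \emph{monomial of degree $m$ on $S$} is a product of entries of words, where
all row and column indices lie in $S$ and the lengths add up to $m$. If
$m\ge2p$, the exponents $\min(1,q/(2p))$ of its factors add up to at least
$1$. Since $w_S\le1$, we conclude that
\begin{equation}\label{eq:monomial}
\text{a monomial of degree at least $2p$ on $S$ has modulus at most $w_S$.}
\end{equation}

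\smallskip
\noindent\emph{(ii) Derivatives.}
We have $\partial_aR=(\Lambda/p)RE_aR$, and the same formula holds for $R^*$.
Suppose that $S$ contains both coordinates of $a$. The matrix $E_a$ is a sum
of at most two matrix units. So $\partial_a$ maps a monomial of degree $m$ on
$S$ to $\Lambda/p$ times a sum of at most $2m$ monomials of degree $m+1$ on
$S$. Also, by cyclicity of the trace, $\partial_aT$ is $\Lambda/p$ times a sum
of $2p$ terms $\Tr(E_aQ)$, where $Q$ is a word of length $2p+1$. This sum
consists of at most $4p$ monomials of degree $2p+1$ on $S$. Finally, $w_i$ is
a monomial of degree $2p$ on $\{i\}$. Therefore \eqref{eq:monomial} gives
\begin{equation}\label{eq:Tder}
|\partial_{a_1}\cdots\partial_{a_j}T|\le(8\Lambda)^jw_S\quad(j=1,2,3),
\qquad|\partial_cw_i|\le4\Lambda w_S .
\end{equation}
In the first bound $S$ is any set containing the coordinates of
$a_1,\dots,a_j$. In the second it is any set containing $i$ and the
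coordinates of $c$.

By the chain rule, a derivative of $F$ of order $j\in\{1,2,3\}$ equals $F$
times a fixed linear combination of products of ratios (derivative of $T$)$/T$.
The orders in each product add up to $j$. As $w_S\le T$, \eqref{eq:Tder}
bounds this derivative by $C\Lambda^jw_SF/T$, which is at most $CF$. Next,
$F/T$ is $1$ or $T^{-2}$, so $|\partial_c(F/T)|\le16\Lambda F/T$. These facts
and \eqref{eq:Tder} yield
\begin{equation}\label{eq:Fder}
|\partial_{abc}F|\le C\Lambda^3(W_a+W_b+W_c),\qquad
|\partial_cW_a|\le24\Lambda(W_a+W_c).
\end{equation}

\smallskip
\noindent\emph{(iii) Small shifts.}
Let $N=W_a+W_b+\sum_cr_cW_c$, and evaluate all functions at $y+\theta h$ with
$\theta\in[0,1]$. By \eqref{eq:Fder},
\[
\Big|\frac{d}{d\theta}\partial_{ab}F\Big|\le C\Lambda^3N,\qquad
\Big|\frac{d}{d\theta}W_{a'}\Big|\le24\Lambda(W_{a'}+N)\quad
\text{for all }a'\in\I .
\]
The coefficients in the definition of $N$ add up to at most $3$, so the second
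bound gives $|dN/d\theta|\le96\Lambda N$. Since $\Lambda\le1$, it follows that
$N(y+\theta h)\le CN(y)$. Integrating the first bound over $\theta$ completes
the proof. \qed

\paragraph{Proof of Lemma \ref{lem:cov}.}
The $P_uU$ are the increments of the martingale $\E(U\mid\xi_1,\dots,\xi_u)$,
so $U-\E U=\sum_uP_uU$ in $\mathbb L^2$, and likewise for $V$. By
orthogonality, $\Cov(U,V)=\sum_u\E[P_uU\,P_uV]$. Now $P_uU$ is a function of
$\xi_1,\dots,\xi_u$, and $P_uV=\E(\Delta_uV\mid\xi_1,\dots,\xi_u)$. This
proves \eqref{eq:cov}, and \eqref{eq:covbound} follows from
$|P_uU|\le\|\Delta_uU\|_\infty$. \qed

\paragraph{Proof of Lemma \ref{lem:gauss}.}
From $X_a=\sum_uP_uX_a$ and \eqref{eq:rho} we get $|X_a|\le1$. Hence
$\|\Xn\|_{\rm HS}^2\le n$ and
$\E\|\Gn\|_{\rm HS}^2=\E\|\Xn\|_{\rm HS}^2\le n$, which gives both norm
bounds.

By \eqref{eq:covbound},
$\sum_b|\Gamma_{a,b}|\le\sum_{b,u}\rho_{a,u}\rho_{b,u}\le1$, so
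$\|\Gamma\|\le1$. The vector $g$ has the law of $\Gamma^{1/2}Z$ with $Z$
standard Gaussian. Since $\|\M(y)\|^2\le\frac2n\sum_ay_a^2$, the map
$x\mapsto\Phi(\M(\Gamma^{1/2}x))$ is $\sqrt{2/n}$-Lipschitz for the Euclidean
norm. We conclude by the Gaussian concentration inequality
\cite[Theorem 5.5]{BLM}: if $\psi$ is $1$-Lipschitz, then
$\E e^{\beta(\psi(Z)-\E\psi(Z))}\le e^{\beta^2/2}$ for all $\beta\in\R$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

There is nothing to prove if $t\le\log n$. Let $t>\log n\ge\log2$, and set
\[
p=\lceil t\rceil\le2t,\qquad\eta=p^{2/3}n^{-1/6},\qquad B=\sqrt n+2\sqrt p .
\]
Note that $n\le e^p$ and $2e^{-p}\le ne^{-t}$. It is therefore enough to show
that the Hausdorff distance is at most $C\eta$ with probability at least
$1-2e^{-p}$.

\paragraph{Localization:}
Lemma~\ref{lem:gauss}, with $\Phi=\|\cdot\|$ and $\beta=n\sqrt p$, gives
$\Prob(\|\Gn\|>B)\le e^{-np}$. So both spectra lie in $[-B,B]$ with
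probability at least $1-e^{-p}$. If $p>n$, then $2B\le6\sqrt p\le6\eta$ and we
are done. Suppose from now on that $p\le n$. Then
$\Lambda=(p/n)^{1/3}\le1$ and $n\Lambda^3=p$.

\paragraph{Comparison at one point:}
Fix $z$ with $\operatorname{Im}z=\eta$. By \eqref{eq:sandwich} and the two
cases of Proposition~\ref{prop:comparison},
\begin{equation}\label{eq:moments}
\E\big[d_z(\Xn)^{\pm2p}\big]\le ne^{Cp}\,\E\big[d_z(\Gn)^{\pm2p}\big].
\end{equation}
The function $d_z$ is $1$-Lipschitz for the operator norm by Weyl's
inequality. As $d_z\ge\eta$, so is $\eta\log d_z$. Let
$\mu=\E\log d_z(\Gn)$. Lemma~\ref{lem:gauss} with $\beta=\pm2p/\eta$ gives
\[
\E e^{\pm2p(\log d_z(\Gn)-\mu)}\le e^{4\Lambda^2}\le e^4 .
\]
Together with \eqref{eq:moments} and $n\le e^p$, this provides a universal
constant $C_1$ such that
\[
\E e^{\pm2p(\log d_z(H)-\mu)}\le e^{C_1p}\qquad
\text{for }H=\Xn\text{ and }H=\Gn .
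\]
Put $C_2=C_1+6$. For each of the two matrices, Markov's inequality gives
$\Prob(|\log d_z(H)-\mu|>C_2/2)\le2e^{-6p}$. Hence, with probability at least
$1-4e^{-6p}$,
\begin{equation}\label{eq:ratio}
e^{-C_2}\le\frac{d_z(\Xn)}{d_z(\Gn)}\le e^{C_2}.
\end{equation}

\paragraph{Union bound:}
Consider the points $z=\lambda+\mathrm i\eta$ with
$\lambda\in\eta\Z\cap[-B,B]$. Since $B\le3\sqrt n$ and $\eta\ge n^{-1/6}$,
there are at most $7n\le7e^p$ of them, and $28e^{-5p}\le e^{-p}$. So, with
probability at least $1-2e^{-p}$, both spectra lie in $[-B,B]$ and
\eqref{eq:ratio} holds at all these points.

On this event, let $x$ be an eigenvalue of either matrix. One of the points
$z$ satisfies $|z-x|\le2\eta$. By \eqref{eq:ratio}, the other matrix has an
eigenvalue within $2e^{C_2}\eta$ of $z$. Therefore
\[
d_H(\spec(\Xn),\spec(\Gn))\le2(1+e^{C_2})\,\eta ,
\]
which proves the theorem. \qed

\begin{remark}\label{rem:scalar}
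For $n=1$ the inequality of Theorem~\ref{thm:BDM} depends on the joint law: it
fails for small $t$ if $g$ is standard Gaussian and
$X=-\operatorname{sign}(g)$. It holds if $X$ and $g$ are independent. To see
this, note that $|X|\le\delta(0)\le K$ and $\varepsilon(t)\ge\sqrt t$, and
assume $\sigma^2=\E X^2>0$. Since $\Prob(|X|\le2\sigma)\ge3/4$, a lower bound
on the Gaussian density gives a universal $c_0\in(0,1]$ with
$\Prob(|X-g|\le\sigma\sqrt t)\ge c_0\sqrt t$ for $t\le1$. This is at least
$1-e^{-t}$ when $t\le c_0^2$. For $t>c_0^2$, use
$\Prob(|X-g|>K+K\sqrt{2t})\le e^{-t}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBvH}
A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel.
Matrix concentration inequalities and free probability.
\emph{Invent. Math.}, 234:419--487, 2023.

\bibitem{BDM}
M.~Banna, I.-M. Dabo, and F.~Merlev\`ede.
Spectral universality for matrices with non-linear correlated entries.
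arXiv:2609.39793, 2026.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{BvH}
T.~Brailovskaya and R.~van Handel.
Universality and sharp matrix concentration inequalities.
\emph{Geom. Funct. Anal.}, 34:1734--1838, 2024.

\bibitem{Chatterjee08}
S.~Chatterjee.
A new method of normal approximation.
\emph{Ann. Probab.}, 36:1584--1610, 2008.

\bibitem{Chatterjee09}
S.~Chatterjee.
Fluctuations of eigenvalues and second order Poincar\'e inequalities.
\emph{Probab. Theory Related Fields}, 143:1--40, 2009.

\bibitem{CCK}
V.~Chernozhukov, D.~Chetverikov, and K.~Kato.
Gaussian approximations and multiplier bootstrap for maxima of sums of
high-dimensional random vectors.
\emph{Ann. Statist.}, 41:2786--2819, 2013.

\bibitem{Dung}
N.~T. Dung.
Explicit rates of convergence in the multivariate CLT for nonlinear
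statistics. arXiv:1808.08053, 2018.

\bibitem{EKS}
L.~Erd\H os, T.~Kr\"uger, and D.~Schr\"oder.
Random matrices with slow correlation decay.
\emph{Forum Math. Sigma}, 7:e8, 2019.

\bibitem{HT}
U.~Haagerup and S.~Thorbj\o rnsen.
A new application of random matrices:
$\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group.
\emph{Ann. of Math.}, 162:711--775, 2005.

\bibitem{Tropp}
J.~A. Tropp.
Universality laws for random matrices via exchangeable counterparts.
arXiv:2603.05803, 2026.

\bibitem{VWS}
A.~Van Werde and J.~Sanders.
Sharp concentration for sums of matrices with Markovian dependence through
universality. arXiv:2307.11632.

\bibitem{Wu}
W.~B. Wu.
Nonlinear system theory: another look at dependence.
\emph{Proc. Natl. Acad. Sci. USA}, 102:14150--14154, 2005.

\end{thebibliography}

\end{document}
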